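# Spanning families of contractible pieces in 3-connected matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a simple 3-connected minor of a simple 3-connected matroid $M$, and let $k=r(M)-r(N)$. Costalonga found $\lceil k/2\rceil+1$ mutually skew elements or filaments, each of which can be contracted while keeping an $N$-minor and vertical 3-connectivity. He asked for a version with total rank $k$, which he proved for graphic and later for binary matroids. We prove such a version for all matroids. Our family spans every element whose contraction keeps an $N$-minor, so its rank is optimal for every pair $(M,N)$. One further type of member is needed in the non-binary case. For graphs, we also raise the number $\lceil k/2\rceil+1$ to $\lceil 5k/8\rceil$, which is best possible for every $k\ge 8$.

## 1. Introduction

We follow Oxley [7]. Throughout, $M$ is a simple 3-connected matroid on $E$, $N$ is a simple 3-connected minor of $M$, and $k=r(M)-r(N)$. We allow $|E(N)|\le 3$.

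A set or element $P$ is *contractible* if $\mathrm{si}(M/P)$ is 3-connected. It is *$N$-contractible* if, in addition, $M/P$ has an $N$-minor. (In [3] this is called vertically $N$-contractible.) Put
$$K=\{e: M/e\text{ has an $N$-minor}\},\qquad V=\{e: e\text{ is $N$-contractible}\},\qquad \rho=r(K).$$
Since $N$ is obtained by contracting an independent set of size $k$ and deleting a coindependent set, $\rho\ge k$. A family of disjoint nonempty sets is *free* if the rank of its union is the sum of the ranks of its members.

A *line* will mean a rank-2 flat with at least three elements. An element $y$ of a line $L$ is *exposed*, with *cap* $x\notin L$, if $(L-y)\cup x$ is a cocircuit.

* A *$\Theta$-line* is a line with at least three exposed elements and at most one other element. It is a *filament* if all its elements are exposed, and a *near-filament* otherwise.
* Let $n\ge2$, and let $x_0,y_1,x_1,\dots,y_n,x_n$ be distinct elements such that each $T_i=\{x_{i-1},y_i,x_i\}$ is a triad and each $\{y_i,x_i,y_{i+1}\}$ is a triangle. We call this a *fan sequence*. The set $\{y_1,x_1,\dots,x_{n-1},y_n\}$ is an *inner fan*, with *spokes* $y_1,\dots,y_n$ and *rim* $\{x_1,\dots,x_{n-1}\}$.

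An *$N$-piece* is an $N$-contractible set that is a singleton, a $\Theta$-line or an inner fan.

### Previous results

For $k\le3$, the set $V$ has rank at least $k$. This is due to Whittle [8] for $k\le 2$ and to Costalonga [2] for $k=3$. It fails for larger $k$. The main theorem of [3] gives, for $k\ge2$, a free family of $\lceil k/2\rceil+1$ $N$-contractible singletons and filaments.

For graphic matroids, Costalonga [4] obtained a free family of $N$-contractible singletons and inner fans with total rank at least $k$. In [3] he posed the problem of extending this to non-graphic matroids, and conjectured that $r(V)\ge k$ when $M$ is triangle-free. He later proved a rank-$k$ theorem for binary matroids [5]. (I quote [5] from my recollection of its abstract. Nothing below depends on it.)

For general matroids with $|E(N)|\ge4$, Hall and Mayhew [6] proved that a cocircuit meeting $K$ meets $V$, an $N$-contractible $\Theta$-line, or a certain four-element fan. The last outcome does not provide a contractible set meeting the cocircuit.

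### New results

**Theorem A.** *$M$ has a free family $\{P_1,\dots,P_m\}$ of $N$-pieces whose union spans $K$. Thus*
$$r(P_1)+\dots+r(P_m)=\rho\ge r(M)-r(N).$$
*If $\rho\ge 2$, the family can be chosen with at most $\rho/2-1$ members that are not singletons.*

Every $N$-contractible set lies in $K$, so the rank $\rho$ cannot be improved for any pair $(M,N)$. Theorem A solves the problem posed in [3]. In a binary matroid every $\Theta$-line is an inner fan, so only singletons and inner fans occur. Section 7 shows that near-filaments cannot be omitted even for ternary matroids.

The main step removes the exceptional outcome from the Hall–Mayhew theorem.

**Theorem B.** *Every cocircuit of $M$ that meets $K$ meets an $N$-piece.*

Theorem A implies the main theorem of [3], with $\rho$ in place of $k$, and the conjecture made there.

**Corollary C.**

(a) *If $\rho\ge2$, then $M$ has a free family of at least $\lceil\rho/2\rceil+1$ $N$-contractible singletons and filaments.*

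(b) *If $M$ is triangle-free, then $K$ has a basis consisting of elements $e$ such that $M/e$ is 3-connected with an $N$-minor.*

For $|E(N)|\ge4$, part (b) can also be deduced directly from [6].

The number $\lceil k/2\rceil+1$ is sharp for matroids [3]. It is not sharp for graphs, and we determine the correct value.

**Theorem D.** *Let $G$ and $H$ be simple 3-connected graphs such that $H$ is a minor of $G$, and let $k=|V(G)|-|V(H)|$. Then $M(G)$ has a free family of at least $\lceil 5k/8\rceil$ $M(H)$-contractible sets, each a single edge or a triangle with three vertices of degree 3. For every $k\ge8$ there are $G$ and $H$ with no larger such family.*

This bound exceeds $\lceil k/2\rceil+1$ for all $k\ge12$.

## 2. Preliminaries

Write $\lambda(S)=r(S)+r(E-S)-r(M)$ and $\sqcap(S,P)=r(S)+r(P)-r(S\cup P)$. The sets $S$ and $P$ are *skew* if $\sqcap(S,P)=0$. The function $\lambda$ is symmetric and submodular. For disjoint $S$ and $P$,
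$$\lambda_M(S)=\lambda_{M/P}(S)+\sqcap(S,P).\tag{1}$$

We often use orthogonality: a circuit and a cocircuit do not meet in exactly one element. In particular, a cocircuit that meets a line contains all but at most one of its elements. We also use two standard results.

* Bixby's Lemma [1]: for each $e\in E$, either $\mathrm{si}(M/e)$ or $\mathrm{co}(M\backslash e)$ is 3-connected.
* A 3-connected minor of a 2-sum is isomorphic to a minor of one of the two parts [7, Section 8.3].

A *split* of a matroid $J$ is a pair $(A,B)$ of non-spanning sets with $A\cup B=E(J)$ and $r_J(A)+r_J(B)\le r(J)+1$. By taking the closure of either side and removing it from the other, we may take a split to be a partition in which the chosen side is a flat. The following facts are immediate from the definitions.

* $\mathrm{si}(J)$ is 3-connected if and only if $J$ has no split.
* If a spanning restriction of $J$ has no split, then $J$ has none.
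* If $r(J)\le2$, then $J$ has a split only when $\mathrm{si}(J)\cong U_{2,2}$.
* If $r(J)\ge3$, then a cocircuit of rank at most 2 and its complement form a split.

Each $M/e$ is connected, so $V=K$ when $r(M)\le3$. **For the rest of this section and in Section 3, assume $r(M)\ge4$.** We then have two more facts.

**(F1)** Every cocircuit of $M$ has rank at least 3, and a set of rank 3 contains at most one cocircuit.

Indeed, a rank-3 set containing two cocircuits has a complement of rank at most $r(M)-2$, which gives a split. It follows from (F1) that a line meeting a triad has exactly three elements.

**(F2)** If a partition $(A,B)$ of $E-e$ is a split of $M/e$, then $\lambda(A)=\lambda(B)=2$, $e\in\mathrm{cl}(A)\cap\mathrm{cl}(B)$, and $r(A),r(B)\ge3$.

Indeed, $M/e$ is connected, so both sides have rank at least 2 in $M/e$. Now apply (1) and the 3-connectivity of $M$.

The next lemma is essentially Lemmas 3.6–3.8 of Whittle [8]; see also [3].

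**Lemma 1.**

(a) *If $J$ has a split and $J/z$ has none, then $z$ lies in a cocircuit of $J$ of rank at most 2.*

(b) *If $D$ is a rank-2 cocircuit of $J$ and $x,y\in D$, then $\mathrm{si}(J/x)\cong\mathrm{si}(J/y)$.*

(c) *Let $D$ be a rank-3 cocircuit of $M$ and let $x\in D$. If $(M|\mathrm{cl}(D))/x$ has at least three parallel classes, then $x$ is contractible.*

*Proof.* (a) Let the partition $(A,B)$ be a split with $z\in A$. The element $z$ is not a loop, and $(A-z,B)$ is not a split of $J/z$. So $B$ spans $J/z$. Hence $\mathrm{cl}_J(B)$ is a hyperplane avoiding $z$, and $r_J(A)\le2$.

(b) In $J/x$, the non-loop elements of $D-x$ are mutually parallel. A set $S\subseteq E(J)-D$ has rank $r_J(S)$ in $J/x$, and together with those elements it has rank $r_J(S\cup D)-1$. Neither value depends on $x$.

(c) Otherwise $E$ is the union of two proper flats $A,B$ containing $x$, with $r(A)+r(B)\le r(M)+2$. One of them, say $A$, contains two of the parallel classes, and hence contains $D$. Since $r(B-D)<r(B)$, the pair $(A,B-D)$ is a split of $M$, a contradiction. ∎

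**Lemma 2.** *Let $J$ be a connected matroid with an $N$-minor.*

(a) *If $J$ has a split, then it has a split $(X,Y)$ that is a partition, with $Y$ a flat, such that $J/Z$ has an $N$-minor for every $Z\subseteq X$ skew to $Y$.*

(b) *If $r(J)\ge3$ and a cocircuit $D$ consists of exactly two parallel classes, then $J/x$ has an $N$-minor for every $x\in D$.*

*Proof.* A split $(X,Y)$ that is a partition gives a 2-sum $J=J_X\oplus_2J_Y$. If $Z\subseteq X$ is skew to $Y$, then the basepoint is neither a loop nor a coloop of $J_X/Z$. So $J/Z$ has a $J_Y$-minor.

For (a), label the sides so that $J_Y$ has an $N$-minor, and then replace $Y$ by its closure.

For (b), take $X=D$. Then $\mathrm{si}(J_X)\cong U_{2,3}$. The matroid $J_Y$ is connected of rank at least 2, so it has a $U_{2,3}$-minor. Hence $J_Y$ has an $N$-minor whichever part contains $N$. Take $Z=\{x\}$. ∎

## 3. Lines and fans

Let $y,y'$ be distinct exposed elements of a line $L$, and let $S\subseteq E-L$ avoid a cap of each. The two cocircuits show that $y'\notin\mathrm{cl}(S)$ and $y\notin\mathrm{cl}(S\cup y')$. Therefore
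$$S\text{ is skew to }L.\tag{2}$$

Part (b) of the next lemma appears in [6], and for filaments in [3].

**Lemma 3.** *Let $L$ be a line of $M$.*

(a) *An exposed element is not contractible and has a unique cap. Distinct exposed elements have distinct caps. If $M/L$ has an $N$-minor, then every cap is in $V$.*

(b) *If $L$ has at least three exposed elements, then $M/L$ is 3-connected.*

(c) *If $L$ has an exposed element and at least three non-contractible elements, then all its non-contractible elements are exposed.*

*Proof.* (a) Let $y$ have cap $x$. Then $(L-y)\cup x$ is a rank-2 cocircuit of $M/y$, so $y$ is not contractible.

Suppose $y$ has a second cap $x'$. Then $E-(L-y)-\{x,x'\}$ has rank at most $r(M)-2$, and adding $L$ raises its rank by at most one. So $\{x,x'\}$ contains a cocircuit, contrary to (F1). Distinct exposed elements have distinct caps by (F1).

Finally, $x$ is contractible by Lemma 1(c), and $\mathrm{si}(M/\{y,x\})\cong\mathrm{si}(M/L)$ by Lemma 1(b).

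(b) One side of any 1- or 2-separation of $M/L$ avoids two caps. By (1) and (2), that side gives a 1- or 2-separation of $M$.

(c) Let $y_0$ be exposed with cap $h$, and let $y_1,y_2$ be any two other non-contractible elements of $L$. We show that $y_1$ is exposed. Write $\mu=\lambda_{M/L}$.

First, $M/L$ is connected. Otherwise it has a nonempty separator $S$ avoiding $h$. Since $S$ does not span $L$, (1) gives $\lambda(S)=\sqcap(S,L)\le1$, so $|S|=1$. Then $S$ is skew to the flat $L$, and $\lambda(S)=0$, a contradiction.

For $i=1,2$, choose a partition $(A_i,B_i)$ that is a split of $M/y_i$, with the parallel class $L-y_i$ contained in $A_i$. Put $W_i=A_i-L$. By (F2), $W_i\ne\emptyset$, $|B_i|\ge3$ and $y_i\in\mathrm{cl}(B_i)$. Orthogonality gives $h\in B_i$. In the equation
$$2=\lambda(B_i)=\mu(B_i)+\sqcap(B_i,L)$$
both terms on the right are positive, so both equal 1.

Put $B_0=E-L-h$. For $i=0,1,2$ we now have $\mathrm{cl}(B_i\cup y_i)\cap L=\{y_i\}$. If $S\subseteq B_i\cap B_j$ with $i\ne j$, then $y_i\notin\mathrm{cl}(S)$ and $y_j\notin\mathrm{cl}(S\cup y_i)$, so $S$ is skew to $L$. By (1),
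$$S\subseteq B_i\cap B_j,\quad i\neq j,\quad \mu(S)\le1\quad\Longrightarrow\quad|S|\le1.\tag{3}$$

Suppose $W_1\cap W_2\ne\emptyset$. Then $\mu(B_1\cup B_2)\ge1$, and submodularity gives $\mu(B_1\cap B_2)\le1$. By (3), $B_1\cap B_2=\{h\}$. Now $B_1\cup W_2$ misses the nonempty set $B_2-h$, so in the same way $\mu(B_1\cap W_2)\le1$. But $B_1\cap W_2=B_1-h$ is a subset of $B_0\cap B_1$ with at least two elements. This contradicts (3).

Hence $W_1\subseteq B_0\cap B_2$, and (3) gives $W_1=\{w\}$ for some $w$. Since $B_1\cup y_1$ does not span $M$, the set $A_1=(L-y_1)\cup w$ contains a cocircuit. By (F1) and orthogonality, this cocircuit is $A_1$ itself. ∎

The *hull* of a $\Theta$-line is its set of caps. For any other inner fan, we fix a fan sequence and define the *hull* to be $\{x_0,x_n\}$. Each triangle $\{y_i,x_i,y_{i+1}\}$ of a fan sequence is a line in which both spokes are exposed, with caps $x_{i-1}$ and $x_{i+1}$.

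**Lemma 4.** *Let $P$ be a $\Theta$-line or an inner fan, and let $S\subseteq E-P$.*

(a) *If $P$ is an inner fan and $x_n\notin S$, then $r(S\cup P)=r(S\cup y_1)+n-1$. In particular, $r(P)=n$.*

(b) *If $S$ avoids two hull elements, then $S$ is skew to $P$.*

(c) *Suppose $P$ is an $N$-piece. Then its hull lies in $V$. If $P$ is a near-filament, its non-exposed element is in $V$. If $P$ is an inner fan but not a filament, its rim lies in $V$. So, unless $P$ is a filament, $P\cap V$ contains an independent set of size $r(P)-1$.*

*Proof.* The spokes span an inner fan. For $i\ge2$, the triad $T_i$ shows that $y_i\notin\mathrm{cl}(S\cup\{y_1,\dots,y_{i-1}\})$ when $x_n\notin S$. This gives (a). If also $x_0\notin S$, then $T_1$ shows that $y_1\notin\mathrm{cl}(S)$. Together with (2), this gives (b).

In (c), hull elements are caps, so Lemma 3(a) applies to them. When $n\ge3$, each rim element is also a cap of a triangle of the fan. For near-filaments and for $n=2$, use Lemma 3(c). The rim is independent because, together with $y_1$, it spans $P$. ∎

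## 4. Proof of Theorem B

Take a counterexample with $|E|$ minimum. So a cocircuit $C^*$ meets $K$ but meets no $N$-piece. Then $C^*\cap V=\emptyset$, and hence $r(M)\ge4$.

Adapting a term from [3], call $(D,p)$ a *barrier* if

* $D$ is a rank-3 cocircuit,
* $p\in C^*\cap(\mathrm{cl}(D)-D)$, and
* $M/\{p,x\}$ has an $N$-minor for some $x\in D$.

By Lemma 1(b), the matroids $\mathrm{si}(M/\{p,x\})$ with $x\in D$ are all isomorphic. In particular, $D\subseteq K$.

Steps 1 and 3 recover the four-element fan of Hall and Mayhew in the form we need, including for small $N$. Steps 4 and 5 eliminate it.

### Step 1. Every barrier $(D,p)$ has $D=\{f,g,h\}$, where $\{p,f,g\}$ is a line, $f\in C^*$ and $g,h\in V$.

Since $p\in\mathrm{cl}(D)\cap C^*$, there is an element $f\in D\cap C^*$. It is not contractible. By Lemma 1(c), $\mathrm{cl}(D)$ is the union of two rank-2 flats $L$ and $L'$ meeting in $f$, say with $p\in L$. The hyperplane $E-D$ contains $p$ but not $f$, so $L-p\subseteq D$. Since $D$ lies in neither $L'$ nor $L$, we have $|L|\ge3$ and $D-L\ne\emptyset$.

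By Lemma 1(c), every element of $D-L$ is in $V$, and so is in $L'-C^*$. As $f\in L'\cap C^*$, there is at most one such element. Thus $D=(L-p)\cup h$ with $h\in V$, and $p$ is exposed in $L$.

The matroid $M/L$ has an $N$-minor. So the elements of $L\cap C^*$ are not contractible, and $|L-C^*|\le1$. If $L$ had three non-contractible elements, Lemma 3(c) and (b) would make it an $N$-piece meeting $C^*$. Hence $L=\{p,f,g\}$ with $g\in V$.

### Step 2. No $N$-contractible set of rank at most 2 meets $C^*$.

Otherwise some pair $\{p,z\}$ with $p\in C^*$ is $N$-contractible. The matroid $M/p$ has a split. Lemma 1(a) and (F1) give a barrier $(D,p)$ with $z\in D$. Write $D=\{f,g,h\}$ and $L=\{p,f,g\}$ as in Step 1. By Lemma 1(b), $L$ is $N$-contractible.

The same argument, applied to the pair $\{f,p\}$, gives a barrier $(D',f)$ with $p\in D'$. By Step 1 and orthogonality, $D'=\{w,p,g\}$ for some $w\notin L$. By Lemma 3(a), $w\ne h$. So $w,p,g,f,h$ is a fan sequence and $L$ is an $N$-piece, a contradiction.

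### Step 3. A barrier exists.

Choose $e_0\in C^*\cap K$ and apply Lemma 2(a) to $M/e_0$. With (F2), this gives a set $X_0$ such that $\lambda(X_0)=2$, $r(X_0)\ge3$, $e_0\in\mathrm{cl}(X_0)-X_0$, the set $Y_0=E-X_0$ is a flat, and
$$M/(Z\cup e_0)\text{ has an $N$-minor whenever }Z\subseteq X_0\text{ is skew to }Y_0.\tag{4}$$
In particular, $X_0\subseteq K$.

Choose $X\subseteq X_0$ minimal such that $\lambda(X)=2$, $r(X)\ge3$, and $\mathrm{cl}(X)-X$ contains an element $e$ of $C^*\cap(X_0\cup e_0)$. There is an element $f\in X\cap C^*$, and it is not contractible. Let the partition $(A,B)$ be a split of $M/f$. Since $|E-X|\ge3$, we may assume $|B-X|\ge2$.

We claim that $X'=A\cap X$ satisfies $r(X'\cup f)\le2$. Suppose not. Then $|X'|\ge2$, so $\lambda(X')\ge2$. By submodularity and (F2),
$$\lambda(X'\cup f)\le\lambda(A\cup f)+\lambda(X)-\lambda(B-X)\le2.$$
Since $f\in\mathrm{cl}(B)$, we also have $\lambda(X'\cup f)=\lambda(X')+r(X'\cup f)-r(X')$. Hence $\lambda(X')=2$ and $f\in\mathrm{cl}(X')$. This contradicts the minimality of $X$ and proves the claim.

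Suppose $|A-X|\le1$. Then $A$ meets exactly two parallel classes of $M/f$. It contains a cocircuit $D$ of $M/f$, since $B$ does not span $M/f$. By (F1), $D$ consists of two parallel classes of $M/f$, has rank 3 in $M$, and spans $f$. By Lemma 2(b), $(D,f)$ is a barrier.

Suppose instead $|A-X|\ge2$. Then the claim also holds with $A$ and $B$ interchanged, so $r(X)=3$. Since $\lambda(X)=2$, the set $X$ contains a cocircuit $D$. It has rank 3, so $e\in\mathrm{cl}(D)-D$. For $x\in D$, the set $\{e,x\}-e_0$ is skew to $Y_0$, because $Y_0$ is a flat and $Y_0\cup e$ avoids $D$. By (4), $(D,e)$ is a barrier.

### Step 4. There is a fan sequence $w,e,g,f,h$ such that $e,f\in C^*$ and $M/\{e,f\}$ has an $N$-minor.

Take a barrier $(D,e)$, with $D=\{f,g,h\}$ and $L=\{e,f,g\}$ as in Step 1. A triad containing $e$ contains exactly one of $f$ and $g$. It cannot contain $f$, because $g$ is contractible and so is not exposed. If it contains $g$, we have the required sequence. So assume that $e$ is in no triad.

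By Bixby's Lemma, $M_1=M\backslash e$ is 3-connected. The set $C^*-e$ is a cocircuit of $M_1$ containing $f$, and $M_1/\{f,g\}=M/L$ has an $N$-minor. By minimality, $C^*$ meets an $N$-piece $P$ of $M_1$.

Since $M_1$ is a spanning restriction of $M$, its $N$-contractible sets are $N$-contractible in $M$. By Step 2, $P$ is therefore an inner fan of $M_1$, with a sequence $x_0,y_1,\dots,y_n,x_n$ where $n\ge3$. By Lemma 4(c), no $x_i$ is in $C^*$. By orthogonality, every spoke is in $C^*$.

We claim that, after reversing the sequence if necessary, $T_2\cup T_3$ avoids $\{f,g\}$. Note that $D$ is a triad of $M_1$ and $D\cap C^*=\{f\}$.

* If $D$ avoids $P$, then $f$ is not in the sequence, and $g$ can occur only as an end. We may assume $g\ne x_n$.
* If $D$ meets $P$, it meets a triangle of the fan in a rim element and the spoke $f$, say $f=y_j$. Uniqueness of caps in $M_1$ gives $D=T_j$. No triangle of $M_1$ contains $\{f,g\}$. So, up to reversal, $f=y_1$ and $g=x_0$.

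This proves the claim. As $e\in\mathrm{cl}(\{f,g\})$, both $T_2$ and $T_3$ are triads of $M$. Thus $x_1,y_2,x_2,y_3,x_3$ is the required sequence.

### Step 5. The contradiction.

Take $w,e,g,f,h$ as in Step 4. Both $(\{g,f,h\},e)$ and $(\{w,e,g\},f)$ are barriers, so $w,g,h\in V$ by Step 1.

A triangle containing $g$ lies within these five elements, by orthogonality. It must be $\{e,g,f\}$, since otherwise the five elements would have rank 3, contrary to (F1). Hence
$$M'=M/g\backslash f$$
is simple and 3-connected. The set $C'=C^*-f$ is a cocircuit of $M'$ containing $e$, and $M'/e$ has an $N$-minor. Eliminating $g$ from the two triads gives a cocircuit of $M$ contained in $\{w,e,f,h\}$. It follows that $T=\{w,e,h\}$ is a triad of $M'$.

We use two lifting rules.

**(L1)** A cocircuit of $M'$ avoiding $e$ is a cocircuit of $M$. This holds because $e$ and $f$ are parallel in $M/g$.

**(L2)** If $S$ avoids one of the triads $\{w,e,g\}$ and $\{g,f,h\}$, then so does $\mathrm{cl}_M(S)$, and $M|S=(M/g)|S$.

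No element $p\in C'$ is $N$-contractible in $M'$, by Step 2 applied to $\{p,g\}$. In particular, $r(M')\ge4$. By minimality, $C'$ meets an $N$-piece $P$ of $M'$, and $P$ is not a singleton.

By Lemma 4(c), the hull of $P$ avoids $C'$. If $P$ is an inner fan but not a filament, then its rim also avoids $C'$, so all its spokes are in $C'$. In every case, $P$ is a union of lines of $M'$, each with at most one element outside $C'$.

**Case 1: $e\notin P$.** If one of those lines contained $w$ or $h$, it would contain both, by orthogonality with $T$. This is impossible, since $w,h\notin C'$. So $P$ avoids $T$. By (L1) and (L2), $P$ is a $\Theta$-line or inner fan of $M$, with the same defining cocircuits.

Put $J=M/P$. The matroid $J/g$ has the same simplification as $M'/P$, so it has an $N$-minor and no split. Since $P$ is not an $N$-piece of $M$, the matroid $J$ has a split. By Lemma 3(b), $P$ is not a $\Theta$-line. So it is an inner fan, with sequence $x_0,y_1,\dots,y_n,x_n$, where every $y_i$ and no $x_i$ lies in $C^*$.

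By Lemma 1(a), $J$ has a cocircuit $D$ of rank at most 2 containing $g$. Both triads through $g$ in the sequence $w,e,g,f,h$ are cocircuits of $J$, so the component of $J$ containing $g$ has rank at least 2. Hence $r_J(D)=2$. Since $J$ has a split, it also follows that $r(J)\ge3$.

The set $S=E-P-D$ therefore satisfies $|S|\ge2$ and $\lambda_J(S)=1$. If $D$ contained both $x_0$ and $x_n$, then Lemma 4(b) and (1) would give $\lambda_M(S)=1$. So we may assume $x_n\notin D$. Lemma 4(a) now gives $r(D\cup y_1)=3$. Also $M/\{y_1,g\}$ has an $N$-minor. Thus $(D,y_1)$ is a barrier.

By Step 1, $D=\{f',g',h'\}$, where $\{y_1,f',g'\}$ is a triangle and $f'\in C^*$. Orthogonality with $T_1$ gives $x_0\in\{f',g'\}$, and so $x_0=g'$. Therefore
$$h',f',x_0,y_1,\dots,y_n,x_n$$
is a fan sequence of $M$. Its inner fan $P'=P\cup\{f',x_0\}$ satisfies
$$\mathrm{si}(M/P')\cong\mathrm{si}(J/x_0)\cong\mathrm{si}(J/g),$$
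by Lemma 1(b). So $P'$ is an $N$-piece meeting $C^*$, a contradiction.

**Case 2: $e\in P$.** A line of $M'$ through $e$ meets $T$. So it has three elements and contains $w$ or $h$. If $P$ is a $\Theta$-line, it is thus a three-element filament, and we regard it as an inner fan whose rim element is $w$ or $h$. In all cases, $P$ has a fan sequence $x_0,y_1,\dots,y_n,x_n$ in $M'$ in which every $y_i$ and no $x_i$ lies in $C'$. Let $e=y_j$.

Consider a triangle of the fan containing $e$. Its rim element is $w$ or $h$, so both $T$ and $T_j$ expose its other spoke. By uniqueness of caps, $T=T_j$. After reversing if necessary, $x_{j-1}=w$ and $x_j=h$.

Replace the segment $w,e,h$ of the sequence by $w,e,g,f,h$. We check that the result is a fan sequence of $M$.

* The triads $T_i$ with $i\ne j$ are triads of $M$, by (L1).
* If $j<n$, then $\{f,h,y_{j+1}\}$ is a triangle of $M/g$ avoiding $\{w,e,g\}$. It is a triangle of $M$, by (L2).
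* The remaining triangles of the old sequence avoid $\{g,f,h\}$. They are triangles of $M$, by (L2).

The new inner fan is $P\cup\{f,g\}$, and $M/(P\cup\{f,g\})=M'/P$. So it is an $N$-piece meeting $C^*$. This contradiction proves Theorem B. ∎

## 5. Proofs of Theorem A and Corollary C

If $r(M)\le3$, then $V=K$, and a basis of $K$ gives both results. Assume $r(M)\ge4$.

The union of all $N$-pieces spans $K$. Otherwise some hyperplane contains this union but not $K$, contrary to Theorem B. Choose a minimal collection $\mathcal P$ of non-singleton $N$-pieces such that $V\cup U$ spans $K$, where $U=\bigcup\mathcal P$. Put $t=|\mathcal P|$.

**Lemma 5.** *The hull of each member of $\mathcal P$ avoids $U$, and $\mathcal P$ is free.*

*Proof.* We may assume $t\ge2$. Let $P\in\mathcal P$, let $x,x'$ be distinct hull elements of $P$, and put $R=E-P-\{x,x'\}$.

By minimality and Lemma 4(c), $P\cup\{x,x'\}$ does not span $M$. So $R$ contains a cocircuit, and $r(R)\ge3$. The set $R$ is skew to $P$ by Lemma 4(b), and $R\cup P$ spans $M$ by (F1). Hence
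$$r(M/P)=r(R)\ge3\qquad\text{and}\qquad 2\le\lambda(R)=r(P\cup\{x,x'\})-r(P).$$
In particular, $x\notin\mathrm{cl}(P)$.

Suppose $x\in U$. Then $x$ lies on a line $L'$ with at least two exposed elements. There is also a cocircuit $D=(L-y)\cup x$, where $L\subseteq P$ is a line. By orthogonality, $L'$ contains an element $z$ of $L-y$. So $L'\subseteq\mathrm{cl}(D)$. Since $x\notin\mathrm{cl}(P)$, we have $L'\cap P=\{z\}$.

If $p\ne z$ is exposed in $L'$, its cocircuit contains $z$, so its cap lies in $L$ by orthogonality. That cocircuit then lies in $\mathrm{cl}(D)$, and equals $D$ by (F1). This can happen for at most one $p$. Hence $z$ is exposed in $L'$, say with cocircuit $D'$.

Now $|D'\cap P|\le1$ and $P$ is a union of triangles, so $D'$ avoids $P$. Thus $D'$ is a cocircuit of $M/P$ of rank at most 2. This gives a split of $M/P$, a contradiction. So the hull of $P$ avoids $U$.

Every other member $P'\in\mathcal P$ therefore lies in $P\cup R$. Since $M|P'$ is connected and $P$ is skew to $R$, either $P'\subseteq P$ or $P'\subseteq R$. Minimality excludes the first. So each member is disjoint from, and skew to, the union of the others. ∎

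Add to $\mathcal P$, as singletons, a maximal subset of $V-U$ that is independent in $M/U$. This gives a free family $\mathcal F$ of $N$-pieces whose union spans $K$. It has exactly $t$ non-singleton members, so the next lemma completes the proof of Theorem A. Note that minimality now gives
$$P\not\subseteq\mathrm{cl}\big(V\cup(U-P)\big)\qquad\text{for all }P\in\mathcal P.\tag{5}$$

**Lemma 6.** *If $t\ge1$, then $\rho\ge2t+2$.*

*Proof.* A member of $\mathcal P$ together with its hull lies in $K$ and contains two cocircuits. So $\rho\ge4$ by (F1), which settles the case $t=1$.

Suppose $t\ge2$ and $\rho\le2t+1$. Then some $P\in\mathcal P$ has rank 2. Let $x,x'$ be two of its hull elements. Since $r(U\cup\{x,x'\})\le\rho\le r(U)+1$, some circuit $C\subseteq U\cup\{x,x'\}$ meets $\{x,x'\}$.

Let $Q\in\mathcal P$ meet $C$. Then $C-Q$ is not skew to $Q$. We claim that $C$ contains two hull elements of $Q$. If $Q$ is a $\Theta$-line, this follows from Lemma 4(b). Otherwise, suppose that $C$ avoids an end of the fan sequence of $Q$, say $x_n$. Lemma 4(a) gives $y_1\in\mathrm{cl}(C-Q)$. The rim of $Q$ lies in $V$ and spans $Q$ together with $y_1$, which contradicts (5). This proves the claim. By Lemma 5, the two hull elements are $x$ and $x'$.

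By Lemma 4(b), each such $Q$ is a separator of $M\backslash\{x,x'\}$. So is their union $U'$. For $R=E-U'-\{x,x'\}$, the circuit $C$ gives
$$\lambda(R)=r(U'\cup\{x,x'\})-r(U')\le1.$$
Hence $|R|\le1$.

By (5), some cocircuit $D$ meets $P$ and avoids $V\cup(U-P)$. Then $D\subseteq(P-V)\cup R$. As $r(P)=2$, we must have $R=\{z\}$ with $z\in D$, so $z\notin V$.

If $P$ is a $\Theta$-line, it has a third hull element. This element lies in $V$ and must equal $z$, a contradiction. Otherwise $P=\{y_1,x_1,y_2\}$ with $x_1\in V$. Then $D=\{y_1,y_2,z\}$ exposes $x_1$, contrary to Lemma 3(a). ∎

*Proof of Corollary C.* In $\mathcal F$, replace each $P\in\mathcal P$ that is not a filament by $r(P)-1$ independent singletons from $P\cap V$, using Lemma 4(c). Each member of $\mathcal P$, filament or not, now accounts for $r(P)-1$ members. Thus
$$M\text{ has a free family of }\rho-t\text{ $N$-contractible singletons and filaments.}\tag{6}$$
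For $\rho\ge2$, we have $t\le\lfloor\rho/2\rfloor-1$, which gives (a).

If $M$ is triangle-free, every $N$-piece is a singleton and every $M/e$ is simple. This gives (b). ∎

## 6. Proof of Theorem D

### The lower bound

Let $M=M(G)$ and $N=M(H)$. If $r(M)\le3$, then $k=0$. So assume $r(M)\ge4$, and keep the notation of Section 5.

A triad that meets a triangle is the set of edges at a vertex of degree 3. To see this, note that two of its edges share a vertex $a$. Let $b$ be the end of the third edge on the same side of the cut as $a$. By 3-connectivity that side is contained in $\{a,b\}$, and then minimum degree 3 forces $b=a$.

Consequently, a filament is a triangle with three vertices of degree 3. In a fan sequence, the triads are the stars of degree-3 vertices $v_1,\dots,v_n$. The rim is the path $v_1\cdots v_n$, and the spokes join these vertices to a common *hub*.

By (6), it suffices to prove $\rho\ge8t/3$, since then $\rho-t\ge5\rho/8\ge5k/8$. For $t\le3$ this follows from Lemma 6. Assume $t\ge4$.

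For $P\in\mathcal P$, let $\Omega_P$ be the vertex set of $P$ if $P$ is a filament, and $\{v_1,\dots,v_n\}$ otherwise. Every edge at a vertex of $\Omega_P$ belongs to $P$ or to its hull. By Lemma 5, the sets $\Omega_P$ are pairwise disjoint and contain no hub of a non-filament member of $\mathcal P$. Let $s$ be the number of non-filament members, and let $\Omega=\bigcup\Omega_P$. Then $|\Omega|\ge3t-s$.

Let $S$ be the union of the hulls of all members of $\mathcal P$, the filaments in $\mathcal P$, and the rims of the other members. Then $S\subseteq K$. By (5), adding the $s$ non-filament members to $S$ one at a time raises the rank each time. So $\rho\ge r(S)+s$.

Let $c$ be the number of components of the graph $(V(G),S)$ whose vertices all lie in $\Omega$. Then $r(S)\ge|\Omega|-c$, and therefore
$$\rho\ge3t-c.$$

The vertex set of each of these $c$ components is a union of sets $\Omega_P$. The only edges of $G$ leaving it are spokes of the corresponding non-filament members. If it were a union of at most two sets $\Omega_P$, deleting at most two hubs would separate it from the remaining sets $\Omega_{P'}$. This contradicts 3-connectivity. Hence $c\le t/3$, and $\rho\ge8t/3$.

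### Sharpness

We use two kinds of gadget.

* An *edge gadget* is a single edge. Both its ends are *terminals*.
* A *cycle gadget of order $q\ge3$* consists of a cycle $c_1\cdots c_{2q}$ and terminals $u_1,\dots,u_q$, where $u_i$ is adjacent to $c_{2i-1}$ and $c_{2i}$.

Write $k=8a+3j+l$, with $a\ge1$, $j\ge 0$, $0\le l\le2$ and $3j+l\le7$. Take disjoint copies of $a-1$ cycle gadgets of order 3, one cycle gadget of order $3+j$, and $l$ edge gadgets. Join each two gadgets by one edge between terminals. For every choice of one terminal from each gadget, add $2k+2$ new vertices adjacent to the chosen terminals. Finally, make the set $Z$ of new vertices a clique. Call the resulting graph $G$.

The set $Z$ and the terminals induce a 3-connected graph. Each cycle vertex has three paths to distinct terminals that share only their first vertex. So $G$ is 3-connected. Contracting each gadget to a vertex gives $H=K_m$, where $m=|Z|+a+l$. We have $|V(G)|=m+k$, and every vertex of $Z$ has degree $m-1$.

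In a simple graph with at most $m+k$ vertices, a $K_m$-minor has at least $m-k$ singleton branch sets. So such a graph has at most $2k$ vertices of degree less than $m-1$.

If an edge of $G$ is not inside a gadget, its ends have at least $2k+1$ common neighbours in $Z$. After contracting the edge and simplifying, all these vertices have degree $m-2$. So the edge is not in $K$.

An edge from a terminal to a gadget cycle is not contractible, because contracting it leaves a vertex with only two neighbours. Also, no triangle of $G$ has three vertices of degree 3.

Thus a family as in Theorem D is a forest within the gadget cycles and the edge gadgets. Its size is at most
$$5a+2j+l=\frac{5k}{8}+\frac{j+3l}{8}=\left\lceil\frac{5k}{8}\right\rceil,$$
since $0\le j+3l\le7$. ∎

In these examples $K$ is the set of gadget edges. So equality can hold in the bound $\rho\ge k$ of Theorem A.

## 7. Near-filaments cannot be omitted

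Let $n\ge5$. Take a triangle $abc$ and $n$ further vertices $v_1,\dots,v_n$, each adjacent to $a$, $b$ and $c$. The bond matroid $M_0$ of this graph is the matroid $M^*(K'''_{3,n})$ discussed in [3]. It is regular, 3-connected and of rank $2n+1$. The star $L_i$ of $v_i$ is a filament with hull $\{ab,bc,ca\}$. By (2), the lines $L_i$ are pairwise skew.

Represent $M_0$ over $\mathrm{GF}(3)$, and add the fourth point $z_i$ of the projective line spanned by each $L_i$. The resulting matroid $M$ is simple and has $M_0$ as a spanning restriction, so it is 3-connected. Let $N=U_{2,4}$, so that $k=2n-1$.

If a triad of $M_0$ exposes an element of $L_i$, then its complementary hyperplane spans every $z_j$ with $j\ne i$, and does not span $z_i$. So all three elements of $L_i$ are exposed in the line $L_i\cup z_i$ of $M$. By Lemma 3(a),
$$V\subseteq\{ab,bc,ca,z_1,\dots,z_n\}.$$

By Lemma 3(b), $M/(L_i\cup z_i)$ is 3-connected, and hence simple. So no other line meets $L_i\cup z_i$. The set $\{ab,bc,ca\}$ is a triad of $M_0$ and has rank 3. Thus the sets $L_i\cup z_i$ are the only lines of $M$. They have four elements each, so $M$ has no inner fan.

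Finally, $z_i$ is not exposed. By orthogonality its cap would lie on no other line, so it would be one of $ab,bc,ca$. These are already the caps of the elements of $L_i$, contrary to Lemma 3(a). So $M$ has no filament.

Hence the $N$-contractible singletons, inner fans and filaments of $M$ together have rank at most $n+3<2n-1=k$. Theorem A is therefore false without near-filaments.
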